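\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Lh}{\mathscr{L}_h}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sg}{\mathsf{g}}
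\newcommand{\sj}{\mathsf{j}}
\newcommand{\su}{\mathsf{u}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal range of the Bohr--Sommerfeld rule]{The optimal range of the Bohr--Sommerfeld rule for magnetic Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the semiclassical magnetic Schr\"odinger operator in the plane with a complex electric potential. Morin, Raymond and V\~u Ng\d{o}c described a bounded number of its eigenvalues, modulo $\OO(h^{5/2-\kappa})$, under spectral hypotheses on an effective operator. For every elliptic well, we prove that a Bohr--Sommerfeld rule gives, modulo $\OO(h^\infty)$, the first $C\log(1/h)$ eigenvalues when the fields are smooth, the first $ch^{-1/(2s-1)}$ when they are Gevrey of order $s$, and the first $c/h$ when they are analytic. Counterexamples show that the smooth and Gevrey ranges cannot be enlarged. When the bottom of the well is not a critical point, we obtain a disc of radius $ch^{3/2}$ free of spectrum.
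\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}

Let $\A:\R^2\to\R^2$ and $V:\R^2\to\C$ be smooth, and let $B=\partial_1A_2-\partial_2A_1$. The subject of this article is the operator
\[
\Lh=(-ih\nabla-\A)^2+hV
\]
on $L^2(\R^2)$, in the limit $h\to0$. When $B>0$, its first Landau level carries the complex Hamiltonian $p=B+V$. We ask how many eigenvalues near an extreme value $\mu_0h$ of $hp$ can be computed from the Taylor series of the fields.

For $V=0$, the eigenvalues created by a magnetic well are described in \cite{HK,RV}. For complex $V$, the closest work is that of Morin, Raymond and V\~u Ng\d{o}c \cite{MRV}. They introduce a pseudodifferential operator $\mathsf P^{\mathsf{eff}}_h$ on $L^2(\R)$, whose principal symbol is $p$ in Darboux coordinates. They suppose that, in a disc $D(\mu_0,Ch)$,
\begin{enumerate}[\rm(a)]
\item its eigenvalues are simple and $ch$-separated;
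\item its resolvent is $\OO(1/d)$ at distance $d\geq h^{3/2-\kappa}$ from its spectrum, where $0<\kappa<\frac12$.
\end{enumerate}
Their main theorem \cite[Theorem 1.2]{MRV} then identifies the boundedly many eigenvalues of $\Lh$ in $D(\mu_0h,Ch^2)$ with those of $h\mathsf P^{\mathsf{eff}}_h$, modulo $\OO(h^{5/2-\kappa})$. They check (a) and (b) for non-degenerate wells, indicate how complete expansions could be obtained for analytic symbols, and raise the question of excited states \cite[Theorem 1.5, Remarks 1.6 and 1.9]{MRV}.

More is known for scalar operators with one degree of freedom. Analytic symbols with an elliptic critical point were studied by Hitrik \cite{Hi}. Hitrik and Zworski \cite{HZ} and, for Toeplitz operators, R\'eguer \cite{Re} describe their spectrum in a fixed disc; see \cite{Ro,DL} for regular energies. For smooth symbols, Hitrik and Pravda-Starov \cite{HP} give complete expansions in discs of radius $Ch$, and Viola \cite{Vi} proves resolvent bounds up to the radius $ch\log(1/h)/\log\log(1/h)$. The results on fixed discs cannot be carried over to $\Lh$ by a smooth microlocal reduction. Such a reduction is at best accurate modulo $\OO(h^\infty)$, while the resolvent may be exponentially large. We therefore work directly on $\Lh$.

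\subsection{Main result}

We use the assumptions of \cite{MRV} on the fields, except for their condition on $\int_0^{q_1}\partial_2B$, which we do not need.

\begin{assumption}\label{A1}
The functions $B$ and $V$ are bounded with all their derivatives, and $\inf B>0$.
\end{assumption}

\begin{assumption}\label{A2}
For some $\omega\in\C$ with $|\omega|=1$ and $\Re\omega>0$, the function $\Re(\omega p)$ attains its infimum only at $0$, and its lower limit at infinity is strictly larger. We set $\mu_0=p(0)$.
\end{assumption}

We call the well \emph{elliptic} if $\nabla p(0)=0$ and $Q(q)=\frac12\nabla^2p(0)(q,q)$ has no zero in $\R^2\setminus\{0\}$. In this case we let
\[
c_0=\frac{\sqrt{\det\frac12\nabla^2p(0)}}{B(0)}\,,\qquad c_1=\frac{\Delta p(0)}{4B(0)}\,,
\]
the root being taken in the sector $Q(\R^2)$. A function is Gevrey of order $s\geq1$ near $0$ if its derivatives of order $j$ are bounded there by $C^{j+1}j!^s$. The case $s=1$ is that of analytic functions.

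\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, with an elliptic well. There is a smooth function $f:[0,\infty)\times[0,1]\to\C$, whose Taylor series at $(0,0)$ depends only on those of $B$ and $V$ at $0$, such that
\begin{equation}\label{f}
f(I,h)=\mu_0+2c_0I+c_1h+\OO(I^2+h^2)\,,\qquad|\partial_If-2c_0|\leq|c_0|/10\,,
\end{equation}
and such that the following holds. Set $\nu_n(h)=f((n+\frac12)h,h)$, and let either
\begin{enumerate}[\rm(i)]
\item $N(h)=C_0\log(1/h)$, with $C_0>0$ arbitrary; or
\item $N(h)=c\,h^{-1/(2s-1)}$, with $c>0$ small enough, if $B$ and $V$ are Gevrey of order $s\geq1$ near $0$.
\end{enumerate}
Then, for small $h$, the operator $\Lh$ has algebraically simple eigenvalues
\[
\lambda_n(h)=h\nu_n(h)+\OO(h^\infty)\,,\qquad0\leq n\leq N(h)\,,
\]
uniformly in $n$, and no other spectrum in $D_N=D\big(\mu_0h,|c_0|N(h)h^2\big)$. Moreover,
\begin{equation}\label{res}
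\|(\Lh-\lambda)^{-1}\|\leq\frac{Ce^{C|\lambda-\mu_0h|/h^2}}{\dist(\lambda,\spec\Lh)}\,,\qquad\lambda\in D_N\setminus\spec\Lh\,.
\end{equation}
\end{theorem}

Thus the effective operator may be taken to be a function of the harmonic oscillator. For $s=1$, the radius of $D_N$ is of order $h$, like the distance between Landau levels. The other ranges are optimal.

\begin{theorem}\label{sharp}
Let $B=1$. Let $Q$ be a quadratic form such that $\Re(\omega Q)$ is positive definite for some $\omega$ with $\Re\omega>0$, and suppose that $Q$ is not a complex multiple of a real form. Let either
\begin{enumerate}[\rm(i)]
\item $N$ be any function such that $N(h)/\log(1/h)\to\infty$; or
\item $N(h)=Ch^{-1/(2s-1)}$, with $s>1$ and $C$ large enough.
\end{enumerate}
There is a potential $V$ satisfying Assumptions \ref{A1} and \ref{A2}, with Taylor series $Q$ at $0$, and Gevrey of order $s$ in case {\rm(ii)}, with the following property. Along a sequence $h\to0$, the operator $\Lh$ has an eigenvalue in $D_N$ at distance at least $|c_0|h^2/2$ from all the numbers $h\nu_n(h)$.
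\end{theorem}

Assumption \ref{A2} does not force $0$ to be a critical point of $p$. If it is not, there is no spectrum in a disc much larger than $D(\mu_0h,Ch^2)$.

\begin{theorem}\label{gap}
Let Assumptions \ref{A1} and \ref{A2} hold, with $\nabla p(0)\neq0$. There is $c>0$ such that $\Lh$ has no spectrum in $D(\mu_0h,ch^{3/2})$ for small $h$.
\end{theorem}

For $h^{-1}\Lh$ this is a gap of size $h^{1/2}$. For general smooth pseudodifferential operators, the corresponding result of \cite{DSZ} gives $Ch\log(1/h)$.

\begin{remark}
Critical points with a non-elliptic Hessian are not treated here. They are also outside the scope of \cite[Theorem 1.2]{MRV}, since (a) and (b) cannot both hold for them when $C$ is large (Proposition \ref{nonell}). In the analytic case our remainder is $\OO(h^\infty)$; we do not prove that it is exponentially small, as it is in the scalar setting of \cite{Re}.
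\end{remark}

\subsection{Applications of the main theorem}

Taylor's formula for $f$ gives complete expansions without any analyticity.

\begin{corollary}[Low-lying eigenvalues]
Under the assumptions of Theorem \ref{main}, there are polynomials $P_d$ of degree at most $d$ such that, for each $n\geq0$,
\[
\lambda_n(h)\sim\mu_0h+\big((2n+1)c_0+c_1\big)h^2+\sum_{d\geq2}P_d(n)h^{d+1}\,.
\]
\end{corollary}

For analytic fields, let $\mathcal I(E)=\frac1{2\pi}\oint\A\cdot\dd q$ be the action of the vanishing cycle of the complex curve $\{p=E\}$, oriented so that $\mathcal I'(\mu_0)=1/(2c_0)$.

\begin{corollary}[Excited states]
Suppose in addition that $B$ and $V$ are analytic near $0$. For some $r>0$ and all small $h$, the spectrum of $\Lh$ in $D(\mu_0h,rh)$ consists of simple eigenvalues, and
\[
\mathcal I(\lambda_n/h)=\Big(n+\frac12+\frac{c_1}{2c_0}\Big)h+\OO\big((n+1)h^2\big)\,.
\]
\end{corollary}

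\begin{proof}
In this case, $f(\cdot,0)$ is near $0$ the function $f_0$ of \eqref{vey}. By Stokes' formula, $f_0$ is the inverse of $\mathcal I$.
\end{proof}

\subsection{Structure of the article}

Section \ref{s2} shows that well separated eigenvalues imply an exponential resolvent bound. In Section \ref{s3} we deform $\R^2$ inside $\C^2$ so that the magnetic field stays real and $p$ becomes a function of the action. This is a configuration space version of the phase space deformations of \cite{Hi,HZ,Re}, and the use of Vey's theorem follows \cite{HZ}. The deformed operator has a complex metric. In Section \ref{s4} we estimate it by means of its factorization, and in Section \ref{s5} we compute its spectrum. Theorem \ref{main} is proved in Section \ref{s6} by polynomial approximation of the fields. Section \ref{s7} contains the proof of Theorem \ref{sharp}, and Section \ref{s8} deals with the wells that are not elliptic.

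\section{A first resolvent bound}\label{s2}

Dividing $h$, $\A$ and $V$ by $B(0)$, and subtracting a constant from $V$, we reduce to $B(0)=1$ and $\mu_0=0$. We take $\A=(0,\int_0^{q_1}B(t,q_2)\dd t)$, which is as regular as $B$ near $0$. Set
\[
L=h^{-1}\Lh\,,\quad\pi=h^{-1/2}(-ih\nabla-\A)\,,\quad a=\pi_1+i\pi_2\,,\quad m(q)=\min(|q|^2,1)\,.
\]
Since $[\pi_1,\pi_2]=iB$, we have $L=a^*a+p$ and $aa^*=\pi^2+B=a^*a+2B$. We write $\|u\|_1^2=\|u\|^2+\|\pi u\|^2$. The associated space is $\mathcal H^1$, and $\mathcal H^{-1}$ is its dual.

By Assumption \ref{A2}, adding a suitable compactly supported potential to $L$ makes $\Re(\omega L)\geq\eps_0$, with $\eps_0>0$ independent of $h$. Hence $L-z$ is Fredholm of index $0$ for $|z|<\eps_0$.

Until Section \ref{s8}, the well is elliptic. We may then choose $\omega$ so that
\begin{equation}\label{sector}
\Re(\omega p)\geq c\,m\,.
\end{equation}
Indeed, $\Re(\omega Q)\geq0$, and $\Im(\omega Q)$ is definite on the null space of $\Re(\omega Q)$. So $\Re(\omega_1Q)$ is positive definite for some $\omega_1$. It suffices to replace $\omega$ by $\omega+\tau\omega_1$, with $\tau>0$ small, and to normalize.

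\begin{definition}
Let $f$ satisfy \eqref{f}, and let $\delta=o(h)$ and $\eps\geq h$. An operator $P$ \emph{obeys the rule $f$ in $D(0,\eps)$ with accuracy $\delta$} if, for each $n$ with $|\nu_n|\leq2\eps$, it has an isolated, algebraically simple eigenvalue $z_n$ with $|z_n-\nu_n|\leq\delta$, and it has no other spectrum in $D(0,\eps)$.
\end{definition}

In this case $|z_j-z_n|\geq|c_0||j-n|h$ for small $h$.

\begin{lemma}\label{stab}
Suppose that $P$ obeys the rule $f$ in $D(0,\eps)$ with accuracy $\delta$, and that $\|E(P-z)^{-1}\|\leq\delta/\dist(z,\spec P)$ in this disc. Then $P+E$ obeys the rule $f$ in $D(0,\eps/3)$ with accuracy $3\delta$.
\end{lemma}

\begin{proof}
For $0\leq t\leq1$, the operator $P+tE-z$ is invertible when $|z|\leq3\eps/4$ and $z$ is outside the open discs $D(z_n,2\delta)$. The ranks of the Riesz projections for these discs do not depend on $t$.
\end{proof}

The next lemma is a determinant bound in the style of Markus and Sj\"ostrand; compare \cite[Section 2]{Vi}. The point is that its exponent is $\eps/h$.

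\begin{lemma}\label{det}
There is $C>0$ such that the following holds for small $h$ and $Ch\leq\eps\leq1/C$. Let $P=L+E$, with $\|Eu\|\leq h\|u\|_1$. If $P$ obeys a rule in $D(0,5\eps)$, then
\[
\|(P-z)^{-1}\|_{L^2\to\mathcal H^1}\leq\frac{e^{C\eps/h}}{\dist(z,\spec P)}\,,\qquad|z|\leq\eps\,.
\]
\end{lemma}

\begin{proof}
By \eqref{sector}, $\Re(\omega P)\geq H-\eps/2$, where $H=c(a^*a+m)$. Let $\Pi=\mathbf 1_{[0,10\eps]}(H)$. We claim that $\Pi$ has rank $\OO(\eps/h)$. If $u=\Pi u$, then $\|\pi u\|\leq C\|u\|$, and half of the mass of $u$ lies in $\{|q|^2\leq C\eps\}$. Tile this disc by $\OO(\eta^{-2}\eps/h)$ squares of side $\eta\sqrt h$, and choose on each square a gauge in which $|\A|\leq C\eta\sqrt h$. If $u$ has mean zero on each square in that gauge, Poincar\'e's inequality gives $\|u\|\leq C\eta\|u\|_1$. For a small fixed $\eta$ this forces $u=0$, and the claim follows.

Set $K=10\eps\bar\omega\Pi$ and $z_*=-\bar\omega\eps$. By accretivity, $\|(P+K-z)^{-1}\|\leq1/\eps$ for $|z|\leq8\eps$, and $\|(P-z_*)^{-1}\|\leq2/\eps$. The zeros of
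\[
\mathcal D(z)=\det\big(1-K(P+K-z)^{-1}\big)
\]
are the eigenvalues of $P$, with their multiplicities. The rank bound gives
\[
|\mathcal D(z)|\leq e^{C\eps/h}\,,\qquad\|(P-z)^{-1}\|\leq\frac{e^{C\eps/h}}{\eps|\mathcal D(z)|}\,,
\]
and $|\mathcal D(z_*)|^{-1}=|\det(1+K(P-z_*)^{-1})|\leq e^{C\eps/h}$. Divide $\mathcal D$ by the Blaschke product of its zeros $z_j$ in $D(z_*,4\eps)$ and apply Harnack's inequality. For $|z|\leq\eps$, we obtain
\[
|\mathcal D(z)|\geq e^{-C\eps/h}\prod_j\frac{|z-z_j|}{6\eps}\,.
\]
The product is not empty, since $z_0=\OO(h)$. If $z_n$ is the zero closest to $z$, then $|z-z_j|\geq|c_0||j-n|h/2$. By Stirling's formula, the factors with $j\neq n$ have a product at least $\prod_{j\neq n}\min(1,c|j-n|h/\eps)\geq e^{-C\eps/h}$. We conclude by using $\|u\|_1\leq C\|(P-z)u\|+C\|u\|$.
\end{proof}

\section{A complex deformation}\label{s3}

In Sections \ref{s3} to \ref{s5}, we fix a real-analytic germ of $(\A,V)$ at $0$, with $B(0)=1$ and $p=Q+\OO(|q|^3)$. We also fix $\delta_0>0$ and consider scales $\rho$ such that
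\[
h^{1/2-\delta_0}\leq\rho\leq\rho_0\,.
\]
The fields may depend on $\rho$ in a compact set. We assume that they coincide with the germ on $\{|q|\leq2\rho\}$ and that, uniformly,
\begin{equation}\label{H}
B\geq c\,,\quad|B|+|\nabla B|\leq C\,,\quad\Re(\omega p)\geq c\,m\,,\quad|p|+|\nabla p|^2\leq C\,m\,.
\end{equation}
In these three sections, \emph{the constants $c$, $C$ and $\sigma$ depend only on $Q$, $\omega$ and the constants in \eqref{H}}. The small number $\rho_0$, the threshold for $h$ and the constants in $\OO(\cdot)$ may also depend on the germ and on $\delta_0$.

\subsection{The quadratic part}

For a vector or a linear form $\ell=(\ell_1,\ell_2)\in\C^2$, set $\sj(\ell)=\Im(\bar\ell_1\ell_2)$. This Hermitian form is nonzero exactly when $\ell$ has no real zero other than $0$. Its sign is then the winding number of $\ell$ on the unit circle. We call $T\in GL_2(\C)$ \emph{admissible} if $\pm\sj\big(T^{-1}(1,\pm i)\big)>0$. This is an open condition.

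Let $\zeta_\pm(q)=(q_1\pm iq_2)/\sqrt2$. By \eqref{sector}, $Q$ has winding number $0$. Hence it is a constant multiple of $\ell_+\ell_-$, where
\begin{equation}\label{factor}
\ell_\pm=\zeta_\pm+\beta_\pm\zeta_\mp\,,\qquad|\beta_\pm|<1\,.
\end{equation}
We set $\vartheta=1-\beta_+\beta_-$.

\begin{lemma}\label{linear}
There is a real traceless matrix $F$ such that, for $0\leq t\leq1$, the matrix $T_t=1+itF$ is admissible, $\det T_t>0$, and $Q\circ T_t$ has no zero in $\R^2\setminus\{0\}$. Moreover, there is a real matrix $S$ such that $T=T_1S$ has determinant $1$ and $Q(Ty)=\tilde c_0(y_1^2+y_2^2)$, with $\tilde c_0=\pm c_0$.
\end{lemma}

\begin{proof}
Define a Hermitian form by $\mathsf k(x_+\ell_++x_-\ell_-)=|x_+|^2-|x_-|^2$. Since $\vartheta\zeta_\pm=\ell_\pm-\beta_\pm\ell_\mp$, both $\mathsf k$ and $\sj$ are positive at $\ell_+,\zeta_+$ and negative at $\ell_-,\zeta_-$. Write $\mathsf k(\ell)=\lambda\sj(\ell)+\bar\ell K\ell^{\top}$, with $\lambda$ real and $K$ real symmetric. The last term takes the same value at $\zeta_+$ and $\zeta_-$, so $\lambda>0$. We rescale $\mathsf k$ to have $\lambda=1$.

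Since $\mathsf k$ is indefinite, $\det K<\frac14$. Thus $\det K=d/(1+d)^2$ for some $d\in(-1,1)$. Define $F$ by
\[
\begin{pmatrix}0&1\\-1&0\end{pmatrix}F^{\top}=(1+d)K\,.
\]
Then $\operatorname{tr}F=0$, $\det F=d$ and $\det T_t=1-t^2d$. Expanding, we find
\[
\sj(\ell T_t)=(1+t^2d)\,\sj(\ell)+t(1+d)\,\bar\ell K\ell^\top=(1-t)(1-td)\,\sj(\ell)+t(1+d)\,\mathsf k(\ell)\,.
\]
Hence $\pm\sj(\ell_\pm T_t)>0$, so that $Q\circ T_t$ has no real zero. Likewise $\pm\sj(\zeta_\pm T_t)>0$. The vector $T_t^{-1}(1,\pm i)$ spans the kernel of $\ell=\zeta_\pm T_t$, so it is proportional to $(-\ell_2,\ell_1)$. This gives admissibility.

For $t=1$, the formula shows that $\ell_+T_1$ and $\ell_-T_1$ are $\sj$-orthogonal. This means that $\ell_-T_1$ is proportional to $\overline{\ell_+T_1}$. So $Q\circ T_1$ is a multiple of a positive definite real form, and we take for $S$ a matrix reducing that form.
\end{proof}

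We shall see at the end of Section \ref{s5} that $\tilde c_0=c_0$. Until then, $c_0$ stands for $\tilde c_0$.

\subsection{The deformed plane}

Vey's theorem \cite{Ve} states that a holomorphic Morse function and a holomorphic volume form have a common normal form. Here it gives a biholomorphic germ $\kappa$ of $(\C^2,0)$ and a holomorphic germ $f_0$ such that
\begin{equation}\label{vey}
\kappa^*(B\,\dd q_1\wedge\dd q_2)=\dd y_1\wedge\dd y_2\,,\qquad p\circ\kappa(y)=f_0\big(\tfrac12(y_1^2+y_2^2)\big)\,.
\end{equation}
The matrix $\kappa'(0)^{-1}T$ has determinant $1$ and multiplies $y_1^2+y_2^2$ by a constant. Composing with it, we may assume that $\kappa'(0)=T$. Then $f_0'(0)=2c_0$.

\begin{proposition}\label{deform}
There is a smooth family of embeddings $\Phi_t:\R^2\to\C^2$, $0\leq t\leq1$, such that $\Phi_0=\mathrm{Id}$, $\Phi_t(0)=0$ and $\Phi_t(q)=q$ for $|q|\geq3\rho/2$. With $\Phi=\Phi_1$, it has the following properties.
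\begin{enumerate}[\rm(i)]
\item $\Phi_t'$ stays in a compact set of admissible matrices depending only on $Q$, and $\Phi_t''=\OO(1/\rho)$.
\item The function $\tilde B=(B\circ\Phi)\det\Phi'$ is real, and $c\leq\tilde B\leq C$.
\item The function $\tilde p=p\circ\Phi$ satisfies $c\,m\leq|\tilde p|\leq C\,m$ and $|\nabla\tilde p|^2\leq C\,m$.
\item For some $\sigma>0$, we have $\Phi=\kappa\circ\psi$ on $\{|\psi|<4\sigma\rho\}$. Here $\psi$ is a real local diffeomorphism, independent of $\rho$, with $\psi(0)=0$ and $\psi'(0)=S^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The coordinates $X=\varphi(q)=(\int_0^{q_1}B(t,q_2)\dd t,q_2)$, defined from the germ, are holomorphic near $0$ and real on $\R^2$. They satisfy $\varphi'(0)=1$ and $\dd X_1\wedge\dd X_2=B\,\dd q_1\wedge\dd q_2$. The surface $\varphi\circ\kappa(\R^2)$ is tangent to $T_1\R^2$ at $0$. It is therefore locally a graph $\{X+iZ(X)\}$, with $Z(X)=FX+\OO(|X|^2)$. On such a graph the area form is
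\begin{equation}\label{area}
(1-\det Z'+i\operatorname{div}Z)\,\dd X_1\wedge\dd X_2\,.
\end{equation}
It is real by \eqref{vey}, so $Z=\nabla^\perp G$ for a real function $G=\OO(|X|^2)$.

Let $\theta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $0<\eta<1$, set $\theta_\rho(X)=\theta(\eta\log(|X|/\rho))$ and $Z_\rho=\nabla^\perp(\theta_\rho G)$. Then
\[
|X|^{-1}|Z_\rho-\theta_\rho FX|+|Z_\rho'-\theta_\rho F|\leq C\eta+\OO(\rho)\,,\qquad Z''_\rho=\OO(1/\rho)\,.
\]
Define $\Phi_t=\varphi^{-1}\circ(\mathrm{Id}+itZ_\rho)\circ\varphi$ on $\{|q|\leq2\rho\}$, and extend it by the identity. Up to errors of relative size $C\eta+\OO(\rho)$, we have $\Phi_t'(q)=T_\tau$ and $\Phi_t(q)=T_\tau q$, with $\tau=t\theta_\rho\in[0,1]$. Fix $\eta$ small, depending only on $Q$. Then (i) and (iii) follow from Lemma \ref{linear}, and (ii) follows from \eqref{area}. Finally, (iv) holds because $Z_\rho=Z$ for $|X|\leq e^{-1/\eta}\rho$.
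\end{proof}

\subsection{Invariance of the spectrum}

Let $P=h^{-1}(-ih\nabla-\A')^2+V'$, where $(\A',V')$ is smooth and equal to $(\A,V)$ outside a compact set. Suppose that the restriction of $(\A',V')$ to $\{|q|<2\rho\}$ extends holomorphically to a ball of $\C^2$ containing all the sets $\Phi_t(\{|q|<2\rho\})$. We define $\Phi_t^*P$ by evaluating the coefficients at $\Phi_t(q)$ and replacing $\nabla$ by $(\Phi_t'^{\top})^{-1}\nabla$.

By admissibility, $\Phi_t^*P$ is elliptic. It equals $L$ outside a compact set. So it is closed on the domain of $L$, its adjoint has the same domain, and $C_c^\infty$ is a core for both.

\begin{lemma}\label{iso}
For $|z|<\eps_0$, the operator $\Phi^*P-z$ is Fredholm of index $0$, and $\dim\ker(\Phi^*P-z)^j=\dim\ker(P-z)^j$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Local elliptic estimates and accretivity at infinity show that $\Phi_t^*P-z$ is semi-Fredholm. Its index is constant in $t$ and vanishes at $t=0$.

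We next use the deformation lemma of Sj\"ostrand and Zworski \cite[Lemma 3.1]{SZ}. Let $\Gamma_t\subset\C^n$, $0\leq t\leq1$, be a smooth family of maximally totally real submanifolds, constant outside a compact subset. Let $\mathcal P$ be a differential operator with holomorphic coefficients near their union, which is elliptic on each $\Gamma_t$. The lemma states that every solution of $\mathcal Pu=0$ on $\Gamma_0$ continues holomorphically along the family to a neighborhood of $\Gamma_1$.

Take $\Gamma_t=\Phi_t(\{|q|<2\rho\})$ and $\mathcal P=(P-z)^j$. The continuation does not change $u$ for $|q|>3\rho/2$, and it can be reversed. It is thus an isomorphism between the two kernels.
\end{proof}

\section{The deformed operator $L_\Phi$}\label{s4}

By Proposition \ref{deform}(ii), the pull-back of the $1$-form $\A$ is $\Phi^*\A=\tilde\A+i\,\dd W$, where $\tilde\A$ is real with field $\tilde B$, and $W\in C_c^\infty(\R^2;\R)$. Set $L_\Phi=e^{W/h}(\Phi^*L)e^{-W/h}$. In this section and the next, $\pi$ and $\mathcal H^{\pm1}$ are defined with $\tilde\A$, and $a$ denotes the deformed operator. Thus
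\[
L_\Phi=ba+\tilde p\,,\qquad a=\alpha_+\cdot\pi\,,\qquad b=\alpha_-\cdot\pi\,,\qquad\alpha_\pm=\Phi'^{-1}(1,\pm i)\,,
\]
and $[a,b]=2B\circ\Phi$. In general $b\neq a^*$, and we can no longer rely on accretivity.

\subsection{Inverting $ab$}

Let $\mathsf B^k$, $k\in\mathbf Z$, be the Sobolev scale of $(t^2+D_t^2)^{1/2}$ on $\R$.

\begin{lemma}\label{fibre}
Let $\sa=\alpha_+\cdot(t,D_t)$ and $\sfb=\alpha_-\cdot(t,D_t)$, with constant vectors such that $\pm\sj(\alpha_\pm)>0$. Then $\sa$ and $\sfb^*$ map $\mathsf B^{k+1}$ onto $\mathsf B^k$. Their kernels are spanned by centered Gaussians $\sg$ and $\sg_*$, with $\langle\sg,\sg_*\rangle\neq0$. The operator $\sa\sfb:\mathsf B^{k+1}\to\mathsf B^{k-1}$ is bijective.
\end{lemma}

\begin{proof}
Both $\sa$ and $\sfb^*$ are multiples of operators $\partial_t+\lambda t$ with $\Re\lambda>0$. This gives the first assertions, since the integral of a Gaussian never vanishes. Thus $\sfb$ is injective, and its range $\sg_*^\perp$ is a complement of $\ker\sa$.
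\end{proof}

\begin{lemma}\label{M}
Let $M=ab$ and $|z|\leq\rho^2$. The operators $M$ and $M+\tilde p-z$ are bijective from $\mathcal H^1$ to $\mathcal H^{-1}$, with inverses bounded by $C$.
\end{lemma}

\begin{proof}
We treat $M'=M+\tilde p-z$; the proof for $M$ is the same. Take a partition of unity $\sum\chi_j^2=1$, subordinate to discs of radius $R\sqrt h$ with centers $q_j$ and bounded overlap. Since $\nabla\tilde B=\OO(1/\rho)$, there are magnetic momenta $\pi^j$, with constant field $\tilde B(q_j)$, such that $\pi-\pi^j=\OO(R^2\sqrt h/\rho)$ on the $j$-th disc. Set
\[
M_j=\big(\alpha_+(q_j)\cdot\pi^j\big)\big(\alpha_-(q_j)\cdot\pi^j\big)+\tilde p(q_j)-z\,.
\]
These operators are uniformly invertible between the spaces $\mathcal H^{\pm1}$ of $\pi^j$. Indeed, $\pi^j$ is unitarily equivalent to $\tilde B(q_j)^{1/2}(t,D_t)\otimes1$. So the first term is uniformly invertible, by Lemma \ref{fibre} and compactness. If $|q_j|\leq r$, with $r$ small and fixed, then $\tilde p(q_j)-z$ is a small perturbation. If $|q_j|>r$, then $M_j=(\pi^j)^2+B(q_j)+p(q_j)-z$, and $\omega M_j$ is coercive.

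By bounded overlap, $\mathcal R=\sum\chi_jM_j^{-1}\chi_j$ is bounded by $C$ from $\mathcal H^{-1}$ to $\mathcal H^1$. From $\mathcal H^1$ to $\mathcal H^{-1}$, the commutators $[M_j,\chi_j]$ have norm at most $C/R$, and $M'-M_j$ has norm $\OO(R^2\sqrt h/\rho)$ on the $j$-th disc. Hence $M'\mathcal R-1$ and $\mathcal RM'-1$ have norm at most $C/R+\OO(R^2h^{\delta_0})$. We fix $R$ large and then take $h$ small.
\end{proof}

Since $M-L_\Phi$ is a bounded function, we deduce that
\begin{equation}\label{H1}
\|u\|_1\leq C\|L_\Phi u\|+C\|u\|\,.
\end{equation}

\subsection{A localization estimate}

\begin{proposition}\label{apriori}
For $|z|\leq\rho^2$ and $v$ in the domain of $L_\Phi^*$,
\[
\|mv\|+\|b^*v\|\leq C\|(L_\Phi-z)^*v\|+C(|z|+h)\|v\|\,.
\]
\end{proposition}

\begin{proof}
We may take $v\in C_c^\infty$. Let $\phi=\overline{\tilde p-z}$ and $w=(L_\Phi-z)^*v=(a^*b^*+\phi)v$. Applying $b^*$ gives
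\[
(M^*+\phi)\,b^*v=b^*w-[b^*,\phi]v\,.
\]
The function $[b^*,\phi]$ is bounded by $C\sqrt{hm}$. By Lemma \ref{M},
\[
\|b^*v\|\leq C\|w\|+C\|\sqrt{hm}\,v\|\,.
\]
The operator $\Pi=1-a^*(M^*)^{-1}b^*$ is bounded by $C$ on $L^2$, and $\Pi a^*=0$. Hence $\Pi\phi v=\Pi w$, that is,
\[
\phi v=\Pi w+a^*(M^*)^{-1}\big(\phi\,b^*v+[b^*,\phi]v\big)\,.
\]
So $\|\phi v\|$ satisfies the same bound as $\|b^*v\|$. It remains to use $c\,m\leq|\phi|+|z|$ and $\sqrt{hm}\leq\eta m+h/\eta$, with $\eta$ small.
\end{proof}

\section{Spectral reduction}\label{s5}

\subsection{The operator-valued symbol}

On $\{|\psi|<4\sigma\rho\}$ we use the variable $y=\psi(q)$, in which the magnetic field equals $1$. After the unitary change of variables and a change of gauge, $a$, $b$ and $\tilde p$ become
\[
\hat a=\hat\alpha_+(y)\cdot\hat\pi+\sqrt h\,\gamma_+(y)\,,\qquad\hat b=\hat\alpha_-(y)\cdot\hat\pi+\sqrt h\,\gamma_-(y)\,,\qquad\hat p=f_0(|y|^2/2)\,.
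\]
Here $[\hat\pi_1,\hat\pi_2]=i$ and $\hat\alpha_\pm=\kappa'^{-1}(1,\pm i)$. The coefficients are independent of $h$ and $\rho$. We extend them from a fixed neighborhood of $0$ to functions bounded with all their derivatives, and set $\hat L=\hat b\hat a+\hat p$.

A metaplectic transformation identifies $L^2(\R^2_y)$ with $L^2(\R_x;L^2(\R_t))$, in such a way that
\[
\hat\pi=(t,D_t)\,,\qquad y=\hat Y+\sqrt h\,\hat\pi^\perp\,,\qquad\hat Y=(hD_x,x)\,,\qquad\hat\pi^\perp=(-\hat\pi_2,\hat\pi_1)\,.
\]
As in \cite{Ma,MRV}, we use the $h$-Weyl calculus in $x$ with operator-valued symbols, and denote its product by $\#$. Multiplication by $\gamma(y)$ has the symbol $Y\mapsto\gamma^w(Y+\sqrt h\,\hat\pi^\perp)$. Its Taylor remainder of order $J$ in $\sqrt h$ is $\OO(h^{J/2})$ from $\mathsf B^{k+J}$ to $\mathsf B^k$, with all its $Y$-derivatives. Hence the symbol of $\hat L$, acting on $\mathscr S(\R_t)$, has an expansion
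\[
\mathsf L\sim\sum_{j\geq0}h^{j/2}\mathsf L_j(Y)\,,\qquad\mathsf L_0=\sfb(Y)\sa(Y)+\hat p(Y)\,,
\]
where $\sa(Y)=\hat\alpha_+(Y)\cdot\hat\pi$ and $\sfb(Y)=\hat\alpha_-(Y)\cdot\hat\pi$. The operator $\mathsf L_j$ has parity $(-1)^j$ in $t$. We work on a fixed disc $\{|Y|<r\}$ where Lemma \ref{fibre} applies and $f_0'\neq0$. From now on, $\sg$ and $\sg_*$ are the normalized Gaussians at $Y=0$.

\begin{lemma}\label{formal}
On this disc there are formal series $\su=\sum h^{j/2}\su_j(Y)$ and $\se=\sum h^j\se_j(Y)$ such that $\mathsf L\#\su=\su\#\se$. The $\su_j$ are smooth with values in $\mathscr S(\R)$, and the $\se_j$ are smooth, scalar and radial. Moreover $\su_0(0)=\sg$, $\se_0=\hat p$ and $\se_1(0)=c_1$.
\end{lemma}

\begin{proof}
We first ignore the requirement that $\se$ be radial. Let $\su_0(Y)$ span $\ker\sa(Y)$. The equation of order $h^{j/2}$ reads $\sfb\sa\su_j=\se_{j/2}\su_0+\mathsf r_j$, where $\mathsf r_j$ is given by the previous steps and has parity $(-1)^j$. The operator $\Pi_0=1-\sfb(\sa\sfb)^{-1}\sa$ projects onto $\C\su_0$ and preserves parity. We solve the equation by setting
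\[
\se_{j/2}\su_0=-\Pi_0\mathsf r_j\,,\qquad\su_j=\sfb(\sa\sfb)^{-2}\sa\,\mathsf r_j\,.
\]
Then $\su_j$ has parity $(-1)^j$, and $\se_{j/2}=0$ for odd $j$.

For an invertible scalar series $\mathsf c$, we may replace $(\su,\se)$ by $(\su\#\mathsf c,\mathsf c^{-1}\#\se\#\mathsf c)$. Take $\mathsf c=e^\gamma$ if $j=1$, and $\mathsf c=1+h^{j-1}\gamma$ if $j\geq2$, with $\gamma(0)=0$. This leaves $\se_0,\dots,\se_{j-1}$ unchanged and adds to $\se_j$ the term $\frac1i\{\se_0,\gamma\}=\pm if_0'\,\partial_\theta\gamma$, where $\theta$ is the polar angle. So each $\se_j$ in turn can be replaced by its angular mean.

It remains to compute $\se_1(0)$. Since $\sfb^*$ is onto, there is a formal series $\mathsf v$, with $\mathsf v_0(0)=\sg_*$, annihilated by the full symbol of $\hat b^*$. If $\mathsf p$ is the full symbol of $\hat p$, we get $\mathsf v^*\#\mathsf p\#\su=\mathsf v^*\#\su\#\se$. The terms of degree $2$ in $(Y,\sqrt h)$ give
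\[
\se_1(0)\langle\sg,\sg_*\rangle=\langle c_0\hat\pi^2\sg,\sg_*\rangle\,.
\]
Let $\varpi=(T^\top)^{-1}\hat\pi$. At $Y=0$ we have $\sa=\varpi_1+i\varpi_2$, $\sfb=\varpi_1-i\varpi_2$ and $c_0\hat\pi^2=Q^w(T\hat\pi^\perp)=Q^w(\varpi^\perp)$. The last operator is $\frac14\Delta Q\,(\sfb\sa+1)$ plus a combination of $\sa^2$ and $\sfb^2$. Hence $\se_1(0)=\frac14\Delta Q=c_1$.
\end{proof}

\subsection{An almost invariant subspace}

Let $\hat I=\frac12(h^2D_x^2+x^2)$. For $\phi\in C_c^\infty(\R)$, the Weyl symbol of $\phi(\hat I)$ is radial. It has an expansion $\phi(|Y|^2/2)+\OO(h^2)$ in powers of $h$, whose terms are given by differential operators applied to $\phi$. By induction and Borel summation, we find a smooth function $f(I,h)$ such that $f(\hat I,h)$ has the symbol $\se$ near $Y=0$. We modify $f$ outside a neighborhood of $(0,0)$ so that \eqref{f} holds.

Let $\mathcal E$ be the range of $\mathbf 1_{[0,\sigma^2\rho^2/2]}(\hat I)$, and let $\mathsf F$ be the restriction of $f(\hat I,h)$ to $\mathcal E$. It is a normal operator with the simple eigenvalues $\nu_n$, $(2n+1)h\leq\sigma^2\rho^2$.

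\begin{proposition}\label{quasi}
There is a linear map $\mathcal J:\mathcal E\to\operatorname{Dom}L_\Phi$ such that $\frac12\|\phi\|\leq\|\mathcal J\phi\|\leq2\|\phi\|$ and $\|L_\Phi\mathcal J-\mathcal J\mathsf F\|=\OO(h^\infty)$. Moreover,
\begin{equation}\label{key}
\|v\|\leq C\|\mathcal J^*v\|+C\|b^*v\|+C\rho^{-2}\|mv\|\,,\qquad v\in\mathcal H^1\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $U:L^2(\R)\to L^2(\R^2)$ be the quantization of a Borel sum of $\su$, multiplied by a fixed cutoff function equal to $1$ near $0$. Its symbol is $\sg+\mathsf w_1Y_1+\mathsf w_2Y_2+\OO(\sqrt h)$, with bounded symbols $\mathsf w_j$. Since $\|\hat Y\phi\|\leq\sigma\rho\|\phi\|$ on $\mathcal E$, we have
\begin{equation}\label{U}
\|U\phi-\phi\otimes\sg\|=\OO(\rho)\|\phi\|\,,\qquad\phi\in\mathcal E\,.
\end{equation}
Let $\chi(y)=\chi_0(y/\rho)$, where $0\leq\chi_0\leq1$, $\chi_0=1$ on $\{|y|\leq3\sigma\}$ and $\operatorname{supp}\chi_0\subset\{|y|<4\sigma\}$. We set $\mathcal J\phi=\chi U\phi$, read in the variable $q$.

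Symbols whose derivatives of order $j$ are $\OO(\rho^{-j})$ obey the Weyl calculus with the small parameter $h/\rho^2\leq h^{2\delta_0}$; see \cite[Chapter 4]{Zw}. Choose $\chi_1\in C_c^\infty((-1,2\sigma^2))$ equal to $1$ on $[0,\sigma^2/2]$. Then $\chi_1(\hat I/\rho^2)$ is the identity on $\mathcal E$. Modulo $\OO(h^\infty)$, it has a symbol of this type supported in $\{|Y|\leq2\sigma\rho\}$. Near this set, the symbol of $\hat LU-Uf(\hat I,h)$ is $\OO(h^\infty)$ by Lemma \ref{formal}. So is the symbol of $1-\chi(y)$ acting on $\mathscr S(\R_t)$, since all the terms of its expansion in $\sqrt h/\rho$ vanish there. Therefore, on $\mathcal E$, both $\hat LU-U\mathsf F$ and $(1-\chi)U$ are $\OO(h^\infty)$ with values in $L^2(\R;\mathsf B^k)$, for every $k$. With \eqref{U}, this proves the first two assertions.

To prove \eqref{key}, let $w=\chi v$, read in the variable $y$, and let $\phi=\langle w,\sg\rangle_{L^2(\R_t)}$. We have $\|v-w\|\leq C\rho^{-2}\|mv\|$. Lemma \ref{fibre} gives $\|w\|_1\leq C\|\sfb(0)^*w\|+C\|\phi\|$. On the support of $\chi$, the coefficients of $\hat b^*-\sfb(0)^*$ are $\OO(\rho)$. For small $\rho_0$, we deduce that
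\[
\|w\|_1\leq C\|b^*v\|+C\|\phi\|+\OO(h^{\delta_0})\|v\|\,.
\]
By \eqref{U}, the orthogonal projection of $\phi$ on $\mathcal E$ is $\mathcal J^*v+\OO(\rho)\|v\|$. The norm of its projection on $\mathcal E^\perp$ is at most
\[
\frac{\|\hat Yw\|}{\sigma\rho}\leq\frac{\|yw\|+\sqrt h\|w\|_1}{\sigma\rho}\leq\eta\|v\|+\frac{C}{\eta\rho^2}\|mv\|+\OO(h^{\delta_0})\|w\|_1\,,
\]
for any $\eta>0$. Taking $\eta$, $\rho_0$ and $h$ small, we obtain \eqref{key}.
\end{proof}

\subsection{The spectrum of $L_\Phi$}

\begin{proposition}\label{core}
There is a bounded operator $E_0=\OO(h^\infty)$ such that $L'=L_\Phi-E_0$ obeys the rule $f$ in $D(0,c\rho^2)$ with accuracy $0$. In this disc,
\[
\|(L'-z)^{-1}\|_{L^2\to\mathcal H^1}\leq C/\dist(z,\spec L')\,.
\]
Consequently, with a smaller $c$, both $L_\Phi$ and $L$ obey the rule $f$ in $D(0,c\rho^2)$ with accuracy $\OO(h^\infty)$.
\end{proposition}

\begin{proof}
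Set $E_0=(L_\Phi\mathcal J-\mathcal J\mathsf F)(\mathcal J^*\mathcal J)^{-1}\mathcal J^*$. Then $L'\mathcal J=\mathcal J\mathsf F$, so the eigenvalues of $\mathsf F$ are eigenvalues of $L'$. For small $c$, they include all the $\nu_n$ with $|\nu_n|\leq3c\rho^2$. For $|z|\leq3c\rho^2$ and small $c$, Proposition \ref{apriori} and \eqref{key} give
\begin{equation}\label{key2}
\|v\|\leq C\|\mathcal J^*v\|+C\rho^{-2}\|(L'-z)^*v\|\,.
\end{equation}
We have $\mathcal J^*(L'-z)^*=(\mathsf F-z)^*\mathcal J^*$, where $\mathsf F$ is normal and $\dist(z,\spec\mathsf F)\leq C\rho^2$. It follows that
\[
\dist(z,\spec\mathsf F)\,\|v\|\leq C\|(L'-z)^*v\|\,.
\]
Since $L'-z$ has index $0$, it is invertible for $z\notin\spec\mathsf F$. With \eqref{H1}, we get the resolvent bound.

Let $\mathcal G$ be the generalized eigenspace of $L'^*$ at $\bar\nu_n$. The space $\mathcal G\cap\ker\mathcal J^*$ is finite dimensional and invariant, and it contains no eigenvector by \eqref{key2}. So $\mathcal J^*$ injects $\mathcal G$ into an eigenspace of $\mathsf F^*$, and $\dim\mathcal G=1$. The last assertion follows from Lemmas \ref{stab} and \ref{iso}.
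\end{proof}

We can now fix the sign in Lemma \ref{linear}. For each $n$, the operator $L$ has an eigenvalue $((2n+1)\tilde c_0+c_1)h+\OO(h^2)$. As $\omega L$ is accretive, $\Re(\omega\tilde c_0)\geq0$. Since $\Re(\omega c_0)>0$ for the root chosen in the introduction, $\tilde c_0=c_0$.

\section{Removing the analyticity}\label{s6}

We now prove Theorem \ref{main}. It suffices to establish the rule, for every $C_0$ in case (i) and for some $c$ in case (ii). Indeed, \eqref{res} then follows from Lemma \ref{det} with $\eps=\max(|z|,Ch)$.

If $s=1$, we apply Proposition \ref{core} with $\rho=\rho_0$, and the proof is complete.

In the other cases, let $\mathsf T_k$ denote the Taylor polynomial of degree $k$ at $0$. Let $\chi$ be a cutoff function equal to $1$ on $\{|q|\leq2\}$ and supported in $\{|q|\leq3\}$. Define $L^{[k]}$ by replacing $(\A,V)$ with
\[
(\A,V)+\chi(q/\rho)\,(\mathsf T_k-1)(\A,V)\,.
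\]
Fix $k\geq3$. This changes $B$ and $p$ by $\OO(|q|^3)$, and their gradients by $\OO(|q|^2)$, in $\{|q|\leq3\rho\}$. Hence, for small $\rho$, \eqref{H} holds with constants independent of $k$. By Proposition \ref{core}, $L^{[k]}$ obeys a rule $f^{[k]}$ in $D(0,c\rho^2)$, where $c$ is independent of $k$.

\subsection{Smooth fields}

Take $\rho=h^{1/4}$. From $\mathcal H^1$ to $L^2$, we have $L-L^{[k]}=\OO(h^{-1/2}\rho^k)$. For large $k$, we may apply Lemma \ref{det} to $L^{[k]}$, with $\eps=3|c_0|C_0h\log(1/h)$. For $|z|\leq\eps$, it gives
\[
\|(L-L^{[k]})(L^{[k]}-z)^{-1}\|=\frac{\OO(h^{k/4-1/2-CC_0})}{\dist(z,\spec L^{[k]})}\,,
\]
with $C$ independent of $k$. By Lemma \ref{stab}, $L$ obeys the rule $f^{[k]}$ in $D(0,\eps/3)$ with accuracy $\OO(h^{M_k})$, where $M_k\to\infty$ as $k\to\infty$.

\subsection{Gevrey fields}

Let $s>1$ and $\rho=\eta\,h^{(s-1)/(2s-1)}$, where $\eta>0$ will be small. The resolvent bound is now larger than any power of $1/h$, so we need a second approximation, of high degree.

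Consider a complex ball of radius $C\rho$ containing the deformation and the support of $\chi(\cdot/\rho)$. On this ball, the term of degree $j$ of the Taylor series of $(\A,V)$ is bounded by $C(C_1\rho)^jj!^{s-1}$. The same bound holds, at real points, for the Taylor remainder of order $j$. The bounds for first derivatives have an extra factor $j/\rho$. Let $K$ be the largest integer such that $C_1\rho(K+1)^{s-1}\leq1/e$. For $j\leq K+1$, these bounds decrease at least geometrically, with ratio $1/e$. Moreover,
\[
K\geq c\,\eta^{-1/(s-1)}h^{-1/(2s-1)}\,,\qquad\rho^2/h=\eta^2h^{-1/(2s-1)}\,.
\]
In particular, for small $h$,
\begin{equation}\label{gev}
\|L-L^{[K]}\|_{\mathcal H^1\to L^2}\leq e^{-K/2}\,.
\end{equation}

Fix $k$ large, and construct $\Phi$ and $W$ from $L^{[k]}$. Use the \emph{same} $\Phi$ and $W$ to define $L^{[K]}_\Phi=e^{W/h}(\Phi^*L^{[K]})e^{-W/h}$. On the complex ball, $(\mathsf T_K-\mathsf T_k)(\A,V)$ and its first derivatives are $\OO(\rho^k)$. Hence $L^{[K]}_\Phi-L^{[k]}_\Phi=\OO(h^{-1/2}\rho^k)$, from the space $\mathcal H^1$ of Section \ref{s4} to $L^2$. By Proposition \ref{core} and Lemma \ref{stab}, $L^{[K]}_\Phi$ obeys the rule $f^{[k]}$ in $D(0,c\rho^2)$ with accuracy $\OO(h^{-1/2}\rho^k)$. By Lemma \ref{iso}, so does $L^{[K]}$.

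Lemma \ref{det} and \eqref{gev} now give, for $|z|\leq c\rho^2/5$,
\[
\|(L-L^{[K]})(L^{[K]}-z)^{-1}\|\leq\frac{e^{C\rho^2/h-K/2}}{\dist(z,\spec L^{[K]})}\,.
\]
For small $\eta$, independent of $k$, the numerator is $\OO(h^\infty)$. By Lemma \ref{stab}, $L$ obeys the rule $f^{[k]}$ in $D(0,c\rho^2/15)$ with accuracy $\OO(h^{M_k})$, where $M_k\to\infty$. The radius is a multiple of $h^{1-1/(2s-1)}$ that does not depend on $k$.

\subsection{End of the proof}

For fixed $n$, the eigenvalue $z_n$ is the only one of the form $((2n+1)c_0+c_1)h+o(h)$. So it does not depend on $k$. For $d<M_k$, the coefficient of $h^d$ in its expansion is the homogeneous Taylor term of degree $d$ of $f^{[k]}$, evaluated at $(n+\frac12,1)$. Since this holds for all $n$, that term is independent of $k$ for large $k$.

Let $f$ satisfy \eqref{f} and have the limiting Taylor series. This series depends only on those of $B$ and $V$. In both cases above, the relevant indices satisfy $(n+1)h\leq h^\delta$ for some $\delta>0$. By Taylor's formula, $(f-f^{[k]})((n+\frac12)h,h)$ is then bounded by any given power of $h$, once $k$ is large. Thus $L$ obeys the rule $f$ with accuracy $\OO(h^\infty)$. Theorem \ref{main} is proved. \qed

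\section{On the size of the window}\label{s7}

In this section we prove Theorem \ref{sharp}. We show that the spectral projections of a quadratic model have exponentially large kernels on the diagonal. An exponentially small oscillating potential can then move an eigenvalue. We use the symmetric gauge and the variable $x=q/\sqrt h$. After subtracting $\mu_0=1$, the operator is $L=a^*a+V$.

\subsection{The quadratic model}

Let $L^Q=a^*a+hQ(x)$, and let ${}^tL^Q$ be its transpose.

\begin{lemma}\label{model}
For small $h$, the operators $L^Q$ and ${}^tL^Q$ have entire eigenfunctions $u_n$ and $u_n'$, $n\geq0$, with a common eigenvalue $z_n^Q=\OO((n+1)h)$. On $\R^2$, these functions and their gradients are bounded by $Ce^{Cn-c|x|^2}$. The products $\varrho_n=u_nu_n'$ satisfy
\[
\int_{\R^2}\varrho_n\,\dd x=1\,,\qquad|\varrho_n(x)|\leq Ce^{C|x|^2}\quad(x\in\C^2)\,.
\]
Moreover, there are $\eta>0$ and a unit vector $x_0\in\R^2$ such that, for every large $R$, we have $|\varrho_n(Rx_0)|\geq e^{3\eta R^2}$ for some $n\leq CR^2$. The constants depend only on $Q$.
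\end{lemma}

\begin{proof}
Let $Y=x-\pi^\perp$, which commutes with $\pi$, and let $\zeta=\zeta_+(x)$. On $\ker a=\{F(\zeta)e^{-|\zeta|^2/2}\}$, the operators $\zeta_+(Y)$ and $\zeta_-(Y)$ act on the entire function $F$ as $\zeta$ and $\partial_\zeta$. With the notation of \eqref{factor}, set $d=\ell_-(Y)$ and $d^+=\ell_+(Y)/\vartheta$, so that $[d,d^+]=1$.

Consider $[L^Q,\cdot\,]$ on the span of $x_1,x_2,D_1,D_2$. At $h=0$, it has the eigenvectors $a$ and $a^*$, with eigenvalues $-2$ and $2$, and its kernel is spanned by $Y_1,Y_2$. The first order perturbation on this kernel is $[Q^w(Y),\cdot\,]$. It has the eigenvectors $d$ and $d^+$, with opposite nonzero eigenvalues. By perturbation theory for matrices, $a,a^*,d,d^+$ extend to eigenvectors $a_h,a_h^+,d_h,d_h^+$, analytic in $h$. By the Jacobi identity, the first two commute with the last two. We normalize them by $[d_h,d_h^+]=1$.

The joint kernel of $a_h,d_h$ is spanned by a Gaussian $g$, and that of ${}^ta_h^+,{}^td_h^+$ by a Gaussian $g'$. Both are analytic in $h$. They decay, since at $h=0$ they are multiples of $e^{-(\beta_-\zeta^2+|\zeta|^2)/2}$ and $e^{-(\beta_+\bar\zeta^2+|\zeta|^2)/2}$. We normalize them by $\int gg'=1$. The joint kernels are invariant under $L^Q$ and ${}^tL^Q$ respectively, so $g$ and $g'$ are eigenfunctions, with the same eigenvalue $\OO(h)$. Set
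\[
u_n=(d_h^+)^ng/\sqrt{n!}\,,\qquad u_n'=({}^td_h)^ng'/\sqrt{n!}\,.
\]
These are eigenfunctions as announced, and $\int u_nu_n'=1$. We have $\sum t^nu_n/\sqrt{n!}=g\,e^{t\lambda(x)+\mu t^2/2}$, with a linear form $\lambda$ and a constant $\mu$. The same holds for $u_n'$, with $g',\lambda',\mu'$. Cauchy's inequality on $|t|=\sqrt{n+1}$ gives the bounds on $\R^2$. At $h=0$,
\[
\lambda=\zeta\,,\qquad\mu=\beta_+/\vartheta\,,\qquad\lambda'=\vartheta\bar\zeta\,,\qquad\mu'=\vartheta\beta_-\,.
\]
Thus $|\mu\mu'|<1$ for small $h$. For $|t|\leq1$, Mehler's formula gives
\[
\sum_nt^n\varrho_n=\frac{gg'}{\sqrt{1-\mu\mu't^2}}\exp\frac{t\lambda\lambda'+t^2(\mu'\lambda^2+\mu\lambda'^2)/2}{1-\mu\mu't^2}=\frac{(gg')(0)}{\sqrt{1-\mu\mu't^2}}\,e^{E_h(t,x)}\,,
\]
where $E_h(t,\cdot)$ is a quadratic form. Cauchy's inequality on $|t|=1$ gives the bound on $\C^2$.

With $\Sigma=(\beta_-\zeta^2+\beta_+\bar\zeta^2)/2$, we find
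\[
E_0(t,x)=-|\zeta|^2-\Sigma+\vartheta\,\frac{t|\zeta|^2+t^2\Sigma}{1-\beta_+\beta_-t^2}\,.
\]
Hence $E_0(1,x)=0$, and $\partial_tE_0(1,x)=\ell_+(x)\ell_-(x)/\vartheta$ is a nonzero multiple of $Q(x)$. By the hypothesis on $Q$, this number is not real for some unit vector $x_0$. So there is $t_0$ near $1$, with $|t_0|<1$, such that $\Re E_0(t_0,x_0)>0$. By continuity, $\Re E_h(t_0,x_0)\geq4\eta>0$ for small $h$. It follows that
\[
\sum_n|t_0|^n|\varrho_n(Rx_0)|\geq c\,e^{4\eta R^2}\,.
\]
For large $C$, the terms with $n>CR^2$ contribute at most $1$. The last assertion follows.
\end{proof}

\begin{lemma}\label{bump}
Let $s>1$, and let $R$ and $n$ be as in Lemma \ref{model}. There is $w\in C_c^\infty(\{R/2\leq|x|\leq2R\})$ such that $|\int w\varrho_n\,\dd x|\geq1$ and, for $|\gamma|=j$,
\[
|\partial_x^\gamma w|\leq e^{-2\eta R^2}(CR)^j\max(1,j/R^2)^{sj}\,.
\]
\end{lemma}

\begin{proof}
Let $d_j=cR^{-1}\min(1,R^2/j)^s$, with $c$ so small that $\sum_{j\geq1}d_j<R/4$. By \cite[Theorem 1.4.2]{Ho}, there is a cutoff function $\chi$ supported in $\{|x-Rx_0|<R/4\}$, equal to $1$ at $Rx_0$, whose derivatives of order $j$ are bounded by $C^j/(d_1\cdots d_j)\leq(C/d_j)^j$.

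By Cauchy's inequality on polydiscs of radius $R$, the derivatives of $\chi\varrho_n$ of order $j\leq R^2$ are bounded by $e^{CR^2}(CR)^j$. Integrating by parts, we get
\[
|\widehat{\chi\varrho_n}(\xi)|\leq e^{CR^2}(CR/|\xi|)^{\lfloor R^2\rfloor}\,.
\]
For large $C'$, the integral of this bound over $\{|\xi|\geq C'R\}$ is at most $1$. By Fourier inversion at $Rx_0$, there is therefore $\xi$ with $|\xi|\leq C'R$ and $|\widehat{\chi\varrho_n}(\xi)|\geq e^{2\eta R^2}$. We take $w=e^{-2\eta R^2}e^{-ix\cdot\xi}\chi$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

We choose $R=R(h)$ and regard $w$ as a function of $q=\sqrt h\,x$.

In case (i), take $s=2$ and $R^2=\min(cN(h),h^{-1/2})$, with $c$ small. Then $w=\OO(h^\infty)$ with all its derivatives.

In case (ii), take $R^2=C_2h^{-1/(2s-1)}$. Then $CRh^{-1/2}=(\eps R^2)^s$, where $\eps\to0$ as $C_2\to\infty$. We fix $C_2$ so that $\eps\leq\min(1/e,\eta/s)$. Since $(\eps R^2)^j\leq j!\,e^{\eps R^2}$ and $(\eps j)^j\leq j!$, we have, for $|\gamma|=j$,
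\[
|\partial_q^\gamma w|\leq e^{-2\eta R^2}\max(\eps R^2,\eps j)^{sj}\leq e^{-\eta R^2}j!^s\,.
\]

In both cases $w$ vanishes near $0$, and it tends to $0$ in the required class as $h\to0$. Also $R^2h\leq h^\delta$ for some $\delta>0$. On this range, $\nu_n$ depends only on $Q$ modulo $\OO(h^\infty)$.

\smallskip
\emph{One step.} Let $V$ satisfy Assumptions \ref{A1} and \ref{A2} and be equal to $Q$ near $0$. Let $\chi(q)$ be a fixed cutoff function, equal to $1$ near $0$ and supported where $V=Q$. Since $n=o(1/h)$, Lemma \ref{model} gives $(L-z_n^Q)\chi u_n=\OO(e^{-c/h})$, and similarly for ${}^tL$ and $\chi u_n'$.

We apply Theorem \ref{main} with $s=1$. Near $z_n^Q$, the exponential factor in \eqref{res} is $e^{o(1/h)}$. Hence $L$ has a simple eigenvalue $z_*=z_n^Q+\OO(e^{-c/h})$, with a smaller $c$. Let $\Gamma$ be the circle $|z-z_*|=|c_0|h$. It encloses no other eigenvalue, and it is at distance at least $\frac45|c_0|h$ from all the $\nu_j$. By \eqref{res} again, the associated Riesz projection $\Pi$ satisfies
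\[
\Pi\chi u_n=\chi u_n+\OO(e^{-c/h})\,,\qquad{}^t\Pi\chi u_n'=\chi u_n'+\OO(e^{-c/h})\,.
\]
As $\Pi$ has rank one, $\operatorname{tr}(w\Pi)=\int w\varrho_n\,\dd x+o(1)$. Thus $|\operatorname{tr}(w\Pi)|\geq\frac12$.

We claim that $L+\tau w$ has an eigenvalue on $\Gamma$ for some $\tau\in\C$ with $|\tau|\leq1$. Otherwise, the eigenvalue $z(\tau)$ enclosed by $\Gamma$ would be holomorphic in the unit disc, with $|z(\tau)-z_*|\leq|c_0|h$. Cauchy's inequality would give $|\operatorname{tr}(w\Pi)|=|z'(0)|\leq|c_0|h$, a contradiction.

On $\Gamma$ we have $|z|\leq CR^2h$, where $C$ depends only on $Q$. By the choice of the constants in (i) and (ii), this is at most $\frac12|c_0|N(h)h$.

\smallskip
\emph{Iteration.} Start from $V_0=\chi Q+(1-\chi)\bar\omega$, where $\chi$ is a Gevrey cutoff function of order $s$. Given $V_{j-1}$, apply the previous step with a small $h_j<1/j$, and set $V_j=V_{j-1}+\tau_jw_j$. This potential is again equal to $Q$ near $0$. We take $h_j$ so small that the norm of $w_j$ is at most a prescribed $\delta_j\leq2^{-j}$. Here the norm is that of $C^{j+2}$ in case (i), and $\sup_{q,\gamma}|\partial^\gamma w_j|/|\gamma|!^s$ in case (ii).

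Since $w_j$ vanishes near $0$, we have $|w_j|\leq C\delta_jm$. Also, a bounded perturbation of small norm moves an isolated eigenvalue only a little. We can therefore choose the $\delta_j$ successively so that $\sum|w_j|\leq\frac12\Re(\omega V_0)$, and so that the terms of index larger than $j$ move the eigenvalue found at step $j$ by less than $|c_0|h_j/4$. Then $V=\lim V_j$ has all the required properties. \qed

\section{On the other wells}\label{s8}

\subsection{Proof of Theorem \ref{gap}}

Write $\bar\partial=\partial_1+i\partial_2$, so that $[a,\phi]=-i\sqrt h\,\bar\partial\phi$. The vector $\nabla(\omega p)(0)$ is nonzero and purely imaginary, so $\bar\partial p(0)\neq0$. Choose a real $\psi_0\in C_c^\infty$ with $\bar\partial\psi_0(0)=-\omega\bar\partial p(0)$, and set $\psi=\eta h^{-1/2}\psi_0$.

Since $L-z$ has index $0$, it suffices to exclude eigenvalues. Let $Lu=zu$, with $|z|\leq c\sqrt h$. Set $M_z=aa^*+p-z$ and $\gamma=[a,p]$. Then $M_zau=-\gamma u$ and $M_zu=2Bu$. Hence
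\[
r=au+\frac{\gamma}{2B}\,u\qquad\text{satisfies}\qquad M_zr=\Big[aa^*,\frac\gamma{2B}\Big]u\,.
\]
We have $e^\psi\pi e^{-\psi}=\pi+i\eta\nabla\psi_0$. So $\omega e^\psi M_ze^{-\psi}$ is uniformly coercive on $\mathcal H^1$ for a small fixed $\eta$. Since $\gamma=\OO(\sqrt h)$ with all its derivatives, we get $\|e^\psi r\|\leq Ch\|e^\psi u\|$. Therefore
\begin{align*}
0=\langle(L-z)u,e^{2\psi}u\rangle&=\|e^\psi au\|^2+2\langle e^\psi au,[a,\psi]e^\psi u\rangle+\int(p-z)|e^\psi u|^2\\
&=\int\Big(p-z-\eta\sqrt h\,B^{-1}\,\bar\partial p\;\overline{\bar\partial\psi_0}\Big)|e^\psi u|^2+\OO(h)\|e^\psi u\|^2\,.
\end{align*}
Multiply by $\omega$ and take the real part. In a fixed neighborhood of $0$, the bracket contributes at least $c'\sqrt h-|z|$, with $c'>0$. Elsewhere it contributes at least a positive constant, by Assumption \ref{A2}. If $c<c'$ and $h$ is small, we conclude that $u=0$. \qed

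\subsection{Non-elliptic critical points}

In \cite{MRV}, $\mathsf P^{\mathsf{eff}}_h$ is the $h$-Weyl quantization of $p_0+hp_1$. Here $p_0$ is $p$ in Darboux coordinates centered at $0$, and $p_0$, $p_1$ are bounded with all their derivatives.

\begin{proposition}\label{nonell}
Let Assumption \ref{A2} hold. Suppose that $\nabla p(0)=0$ and that $Q$ vanishes at a nonzero real vector. Then, for large $C$, the hypotheses {\rm(a)} and {\rm(b)} of the introduction cannot both hold in $D(\mu_0,Ch)$.
\end{proposition}

\begin{proof}
Recall that $\mu_0=0$. We show that, for each $\tau\in(0,1)$, there are unit vectors $u_h$ and numbers $z_h$ such that
\[
|z_h-hp_1(0)|=\tau h\,,\qquad\|(\mathsf P^{\mathsf{eff}}_h-z_h)u_h\|=o(h)\,.
\]
By (b), there is then an eigenvalue at distance $o(h)$ from $z_h$. As $\tau$ is arbitrary, the number of eigenvalues in the disc is unbounded, which contradicts (a).

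Suppose first that $Q\neq0$. After a linear symplectic change of variables, the quadratic part of $p_0$ is $\alpha x^2+\beta x\xi$. If $\beta=0$, every point of $\alpha\R_+$ is an approximate eigenvalue of its quantization. If $\beta\neq0$, so is every point of $\beta\R$: take approximate eigenvectors of $xD+Dx$ and contract them towards $x=0$. These vectors may be chosen in $\mathscr S(\R)$. Rescaling by $\sqrt h$, and using a diagonal argument, we obtain $u_h$.

Suppose now that $Q=0$. Let $X_h$ be a point nearest to $0$ at which $|p_0|=\tau h$. Then $|X_h|\to0$ and $|X_h|/\sqrt h\to\infty$. On the disc $\{|X|\leq|X_h|\}$, we have $|p_0|\leq h$ and $\nabla^2p_0=o(1)$. Apply Taylor's formula along two independent inward segments of length $R\sqrt h$ starting from $X_h$. This gives $|\nabla p_0(X_h)|\leq(C/R+o(1))\sqrt h$ for every $R$. Hence $\nabla p_0(X_h)=o(\sqrt h)$. We take for $u_h$ the coherent state at $X_h$, with $z_h=p_0(X_h)+hp_1(0)$.
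\end{proof}

\end{document}
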